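\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Algebraization of affinoid spaces up to isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finitely many strictly convergent power series, in any number of variables, have the same leading terms as algebraic functions after an isometric change of variables in the closed unit polydisc. The isometry is arbitrarily close to the identity and preserves leading terms of differences. It exists over $\mathbb C_p$, and more generally over every complete algebraically closed non-archimedean field that is separable or maximally complete.

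In particular, a strictly affinoid space with arbitrary singularities has the same embedded metric geometry as an algebraic one. This is a global and isometric counterpart of Mostowski's algebraization theorem, valid in every characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ that is complete for a non-trivial non-archimedean absolute value. This article is about how much of the geometry of $k$-analytic spaces can be captured by sets definable in the algebraic language of valued fields. For curves, Cubides Kovacsics and Poineau \cite{CP} gave a very complete answer. They attached an algebraically definable set to every strictly affinoid curve and proved that the analytic language defines no new subsets of it. Their construction rests on the semistable reduction theorem and is confined to dimension one. In higher dimension, a smooth affinoid space is algebraizable by a theorem of Elkik \cite{Elkik}, but a singular one need not be. The standard obstruction is Whitney's \cite{Whitney}: for a transcendental series $\gamma$, the hypersurface
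\[
T_1T_2(T_1-T_2)(T_1-T_3T_2)(T_1-\gamma(T_3)T_2)=0
\]
carries two algebraically independent cross-ratios along its singular line.

\medbreak

We prove that all obstructions disappear when analytic isomorphisms are replaced by a very restrictive kind of isometry. Following Halupczok \cite{Hal}, a bijection $\varphi$ of $(k^\circ)^n$ is called a \emph{risometry} if
\[
|(\varphi(x)-\varphi(y))-(x-y)|<|x-y|\qquad\text{for all }x\ne y.
\]
Our main result (Theorem \ref{thm:main}) is the following. Suppose that $k$ is separable, like $\mathbb C_p$, or maximally complete. \emph{Given $f_1,\dots,f_m\in k\{T_1,\dots,T_n\}$, there are algebraic power series $g_1,\dots,g_m$, arbitrarily close to the $f_i$, and a risometry $\varphi$ of $(k^\circ)^n$, arbitrarily close to the identity, such that}
\[
g_i(\varphi(x))\in f_i(x)\cdot(1+k^{\circ\circ})\qquad\text{\emph{for all $i$ and all $x\in(k^\circ)^n$.}}
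\]
There is no hypothesis on the dimension, the singularities, the characteristic or the residue characteristic. For general $k$, the $g_i$ are still defined over $k$, and $\varphi$ exists over every maximally complete algebraically closed extension.

Thus every strictly affinoid space is carried onto an algebraic one by a risometry of the ambient polydisc, and every globally semianalytic set onto a semialgebraic one (Corollary \ref{cor:affinoid}). The functions $f_i$ and $g_i$ have the same reduction on corresponding polydiscs of every radius, and the same multiplicity at corresponding points (Corollary \ref{cor:reduction}).

\medbreak

The archimedean ancestor of this result is Mostowski's theorem \cite{Mos} that a real or complex analytic set germ is homeomorphic to an algebraic germ. Bilski, Parusi\'nski and Rond \cite{BPR} extended it to function germs and asked whether the homeomorphism can be taken bi-Lipschitz. Our theorem gives a positive answer to the non-archimedean form of this question for sets, globally and with Lipschitz constant~$1$. As in those works, the functions $g_i$ come from Artin approximation \cite{Artin}, whose rigid analytic version is due to Bosch \cite{Bosch}.

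The difficulty is to prove that a good enough approximation does not change the metric geometry, and we do this in two steps. First, the risometry class of a definable object is determined by a finite number of rounds of a back-and-forth game (Theorem \ref{thm:settled}). The game iterates the ``rainbow'' construction of \cite{Hal}. In equicharacteristic $0$, the definability of risometry classes is a theorem of Bradley-Williams and Halupczok \cite{BWH}. We need it for the analytic language in all characteristics, so we include a proof. Second, and this is the heart of the article, a sufficiently good approximation survives any prescribed number of rounds (Theorem \ref{thm:perturbation}). We prove this in an ultrapower, where the moves are supplied by field embeddings infinitely close to the identity. Neither step uses resolution of singularities or semistable reduction.

\medbreak

Section \ref{sec:prelim} contains notation and the model-theoretic facts we use. The two steps are carried out in Sections \ref{sec:structure} and \ref{sec:perturbation}. The main theorem is proved in Section \ref{sec:algebraization} and applied to affinoid spaces in Section \ref{sec:comparison}.

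\subsection*{Further directions}
We do not show that $\varphi$ can be chosen definable, and we do not claim that it extends to a homeomorphism of the Berkovich polydisc. It would be interesting to settle definability, at least in characteristic $0$. Another question is whether the theorem extends from semianalytic to arbitrary subanalytic sets.

\section{Preliminaries}\label{sec:prelim}

For a valued field $K$, we write $K^\circ$ for the valuation ring, $K^{\circ\circ}$ for the maximal ideal, and $\rv\colon K\to\RV:=K/(1+K^{\circ\circ})$ for the leading term map. We fix $\pi\in k$ with $0<|\pi|<1$ and set $R_d:=k^\circ\{T_1,\dots,T_d\}$. A complete field is called \emph{separable} if it has a countable dense subset.

\subsection{Balls and risometries}

Let $K$ be algebraically closed and non-trivially valued, and give $K^n$ the maximum norm. For $x,y\in K^n$, we write $\rv(x)=\rv(y)$ if $x=y$ or $|x-y|<|x|$. A \emph{ball} is a set of one of the forms
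\[
D(a,r):=\{x:|x-a|\le r\}\quad(r\in|K|),\qquad D^-(a,r):=\{x:|x-a|<r\}\quad(r\in|K^\times|).
\]
Balls of the first kind are called closed, and they include points. A ball in $K$ is a \emph{disc}. Two balls have the \emph{same size} if they are translates of each other. For $I\subseteq\{1,\dots,n\}$, we denote by $a_I$ and $B_I$ the projections of a point $a$ and a ball $B$ to $K^I$.

A \emph{risometry} between balls of the same size is a bijection $\varphi$ with $\rv(\varphi(x)-\varphi(y))=\rv(x-y)$ for all $x,y$. It maps every ball onto a ball of the same size. A \emph{colouring} of a ball $B$ is a map $B\to\RV^s$, and an \emph{isomorphism} of coloured balls is a risometry that preserves colours.

\begin{remark}\label{rem:glue}
The ultrametric inequality has the following consequences.
\begin{enumerate}[$i)$]
\item Let $\varphi$ be a risometry and let $(U_j)$ be disjoint balls in its domain. If we replace $\varphi$ on each $U_j$ by any risometry $U_j\to\varphi(U_j)$, we still have a risometry.
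\item Let $\varphi$ be a map on a finite set $S$ that preserves $\rv$ of differences. Let $b\in K^n$ and let $x_0\in S$ be nearest to $b$. If $\rv(b'-\varphi(x))=\rv(b-x)$ holds for $x=x_0$, then it holds for all $x\in S$.
\end{enumerate}
\end{remark}

\begin{definition}
Let $B,B'$ be coloured balls of the same size, $a\in B$ and $a'\in B'$. We write $(B,a)\sim_0(B',a')$ if $a$ and $a'$ have the same colour. We write $(B,a)\sim_{i+1}(B',a')$ if for every $b\in B$ there is $b'\in B'$, and for every $b'\in B'$ there is $b\in B$, such that
\[
\rv(b-a)=\rv(b'-a')\quad\text{and}\quad(B,b)\sim_i(B',b').
\]
The conjunction of all $\sim_i$ is denoted by $\sim_\infty$. We say that $B$ is \emph{$\ell$-settled} if $\sim_\ell$ and $\sim_{\ell+1}$ coincide on pairs of points of $B$.
\end{definition}

These are equivalence relations, $\sim_{i+1}$ implies $\sim_i$, and all of them hold if some isomorphism sends $a$ to $a'$. They persist when $B$ and $B'$ are replaced by smaller balls of equal size around $a$ and $a'$. For a definable family of coloured balls, each $\sim_i$ with $i<\infty$ is definable, and so is the property of being $\ell$-settled.

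\begin{lemma}\label{lem:settled}
Suppose that $B$ is $\ell$-settled and that $(B,a)\sim_{\ell+2}(B',a')$. Then $\sim_\ell$ and $\sim_\infty$ coincide on $B\sqcup B'$. In particular, $B'$ is $\ell$-settled.
\end{lemma}
\begin{proof}
Every point of $B'$ is $\sim_{\ell+1}$-equivalent to a point of $B$. Hence $\sim_\ell$ and $\sim_{\ell+1}$ coincide on $B\sqcup B'$, and the result follows by induction.
\end{proof}

\subsection{Nash functions}

A \emph{Hensel system} in the variables $X=(X_1,\dots,X_n)$ is a system
\[
W_i=P_i(X,W_1,\dots,W_{i-1})+Q_i(X,W_1,\dots,W_N),\qquad1\le i\le N,
\]
where the polynomials $P_i$ have coefficients in $k^\circ$ and the $Q_i$ in $k^{\circ\circ}$. It has a unique solution in $k^\circ\{X\}^N$. It also has a unique integral solution over each integral point $x$ of any algebraically closed valued extension of $k$.

A \emph{Nash function} is a component of the solution of a Hensel system. Such a function is algebraic over $k(X)$, since the Jacobian of the system is invertible, and its graph is definable in the language of valued fields. By concatenating systems, one sees that Nash functions are closed under sums, products and composition.

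\subsection{Embeddings close to the identity}

Let $\Omega$ be a $\kappa$-saturated algebraically closed valued field, with $\kappa$ uncountable. ``Small'' means of cardinality less than $\kappa$. We call an ideal $\fa$ of $\Omega^\circ$ \emph{admissible} if it is the intersection of a small family of definable ideals and satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item $\fa=\fp$ is prime;
\item $\fa=\rho\fp$ with $\rho\in\Omega^\circ$, $\fp$ prime and $\Omega^\circ/\fp$ of characteristic $0$.
\end{enumerate}
An embedding $\theta\colon F\to\Omega$ of a subfield of $\Omega$ is \emph{$\fa$-close} if $\theta(x)\in x(1+\fa)$ for all $x\in F$. It then preserves absolute values and leading terms, and its inverse is $\fa$-close too. The next lemma is a variant of the classical embedding lemmas for henselian fields (compare \cite{Bas}).

\begin{lemma}\label{lem:extension}
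Let $\fa$ be admissible. An $\fa$-close embedding of a small subfield $F$ extends to an $\fa$-close embedding of any small subfield containing $F$.
\end{lemma}
\begin{proof}
We first extend $\theta$ to the algebraic closure $\overline F$. We use the valuation with ring $V:=\Omega^\circ_\fp$. Its maximal ideal is $\fp$, and $\fa$ is an ideal of $V$.

Let $V_1\subseteq V$ be the strict henselization of $V\cap F$. Then $\theta$ extends to a map $V_1\to V$ congruent to the inclusion modulo $\fp$. As $V_1$ is ind-\'etale over $V\cap F$, the two induced maps to the local ring $V/\fa$ are equal. Since $\Frac V_1$ has the same value group as $F$, the extension is $\fa$-close.

Next, let $l$ be a prime that is invertible in $V$. Let $x$ be such that $x^l$ lies in the current domain $F'$ while the value of $x$ is not in the value group of $F'$. By Hensel's lemma, $\theta(x^l)$ has an $l$-th root in $x(1+\fa)$, and we send $x$ to it. The terms of a sum $\sum_{j<l}z_jx^j$ with $z_j\in F'$ have distinct values, so this extension is $\fa$-close. Iterating, we reach the maximal tamely ramified extension $F^t$ of $\Frac V_1$.

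If $V$ has residue characteristic $0$, then $F^t=\overline F$. If it has residue characteristic $p$, we are in case (a), and we extend $\theta$ to $\overline F$ arbitrarily. This respects the valuation because $F^t$ is henselian. Each $x\in\overline F^\times$ has a power $x^q$ in $F^t(1+\fp)$, with $q$ a power of $p$. Hence $(\theta(x)/x)^q\in1+\fp$, so $\theta(x)/x\in1+\fp$.

Finally, suppose that $F=\overline F$ and $x\notin F$. To extend $\theta$ to $F(x)$, it suffices to find $x'$ with $x'-\theta(c)\in(x-c)(1+\fa)$ for all $c\in F$. Given finitely many $c$, the element $x'=x-c_0+\theta(c_0)$ works, where $c_0$ is the one nearest to $x$. We conclude by saturation.
\end{proof}

\subsection{Model theory of algebraically closed valued fields}

We view $k$ as a structure in Lipshitz's analytic language \cite{L,CL}, which has a symbol for the inverse and for every element of every $R_d$. Let $\mathbf L$ be a large saturated elementary extension, with underlying field $L$. As usual, assuming its existence is harmless, since only first-order consequences will be transferred to other fields. For a small set $A\subseteq L$, let $\cl(A)$ be the field-theoretic algebraic closure of the substructure generated by $k\cup A$. We use the following facts.

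\begin{enumerate}[(F1)]
\item The theory eliminates quantifiers, and every complete algebraically closed extension of $k$ is an elementary extension \cite[Theorem 4.5.15]{CL}. It is $C$-minimal: a definable subset of $L$ is a boolean combination of discs \cite{LR}. In particular, the value group is o-minimal.
\item The analytic structure of a substructure extends uniquely to its algebraic closure \cite[Theorem 4.5.11]{CL}. Thus $\cl(A)$ is an elementary substructure and equals the model-theoretic algebraic closure of $A$ in $L$.
\item The operator $\cl$ has the exchange property (see \cite{Johnson}).
\item If $A=\cl(A)$, $x\notin A$ and $t(X)$ is a term with parameters in $A$, then $\rv(t(x))=\rv(P(x))$ for some $P\in A(X)$. Indeed, off a finite set, $t$ is piecewise the product of a rational function and a strong unit \cite[Theorem 5.5.3]{CL}, and the leading terms of a strong unit lie in $\rv(A)$.
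\end{enumerate}

By (F3), a tuple $a$ has a dimension $\dim(a/A)$. The dimension of an $A$-definable set is the maximum of the dimensions of its points. Every tuple of dimension $\le d$ lies in an $A$-definable set of dimension $\le d$.

Let $G_A$ be the group of automorphisms of $\mathbf L$ that fix $\cl(A)$ and $\RV$ pointwise. For a ball $B$, let $G_{A,B}$ be its stabilizer in $G_A$. Elements of $G_A$ preserve sizes of balls, leading terms of differences, and $A$-definable colourings.

\begin{lemma}\label{lem:aut}\leavevmode
\begin{enumerate}[$i)$]
\item A disc disjoint from $\cl(A)$ is contained in a single $G_A$-orbit.
\item Two tuples, possibly imaginary, with the same type over $\cl(A)\cup\RV$ are $G_A$-conjugate.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ be an isomorphism between small substructures with $\rv\circ\,\theta=\rv$. By Lemma \ref{lem:extension} for $\fa=L^{\circ\circ}$ and by (F2), it extends to the algebraic closure $F$ of its domain. For $x\notin F$, the same lemma gives $x'$ with $\rv(x'-\theta(c))=\rv(x-c)$ for all $c\in F$. For any such $x'$, $C$-minimality shows that $x\mapsto x'$ extends $\theta$ elementarily, and (F4) shows that the extension preserves leading terms. By back-and-forth, $\theta$ extends to an automorphism that is trivial on $\RV$.

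Taking for $\theta$ the identity of $\cl(A)$ gives $i)$. It also follows that the type of any tuple over $\RV$ is implied by its type over a small subset of $\RV$. This means that $\RV$ is stably embedded, which implies $ii)$ by \cite[Appendix, Lemma 1]{CH}.
\end{proof}

\section{Local and global structure of definable colourings}\label{sec:structure}

Until Proposition \ref{prop:complete}, we work in $\mathbf L$, over a small set $A$.

\subsection{Automorphisms of balls}

For a ball $B\subseteq L^n$, set $e(B):=\min\{\dim(a/A):a\in B\}$. We call $B$ \emph{generic} if $e(B)=n$.

\begin{lemma}\label{lem:generic}
Let $a\in B$. The ball $B$ is generic if and only if, for every $i$, the disc $B_i$ is disjoint from $\cl(A\cup\{a_j:j\ne i\})$. In that case, if a ball $E$ has finite orbit under $G_{A,B}$, then the stabilizer of $E$ in $G_{A,B}$ acts transitively on $B$.
\end{lemma}
\begin{proof}
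The condition is clearly necessary. If it holds, Lemma \ref{lem:aut} allows us to move one coordinate $a_i$ anywhere in $B_i$ by an element of $G_{A,B}$ fixing the other coordinates. The new point satisfies the same condition. Hence $G_{A,B}$ is transitive on $B$, and $B$ is generic.

For the last assertion, we again move one coordinate at a time, adding the others to $A$. So we may assume that $n=1$. Let $H\subseteq G_{A,B}$ be the kernel of the action on the orbit of $E$. There are finitely many $H$-orbits in $B$, and $G_{A,B}$ permutes them transitively. By Lemma \ref{lem:aut}, they are the types over $\cl(A)$, $\RV$ and the codes of $B$ and of the conjugates of $E$. Being finite in number, they are definable. By $C$-minimality, exactly one of them is not covered by finitely many proper subdiscs of $B$. That one is $G_{A,B}$-invariant, so it is all of $B$.
\end{proof}

\begin{proposition}\label{prop:ball}
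For every ball $B\subseteq L^n$, there is a set $I$ of $e(B)$ coordinates such that $B_I$ is generic and $G_{A,B}$ acts transitively on $B_I$.
\end{proposition}
\begin{proof}
We find $I$ such that $B_I$ is generic, $B$ has finite orbit under $G_{A,B_I}$, and some $a\in B$ is algebraic over $A\cup a_I$. Then $|I|=e(B)$, and Lemma \ref{lem:generic} gives transitivity. We argue by induction on $n$. If $B$ is generic, take all the coordinates.

Otherwise, choose $J$ minimal such that $B_J$ is not generic, and $a\in B_J$ of dimension less than $|J|$. By minimality, each coordinate of $a$ is algebraic over $A$ and the others. The set $O:=G_A\,a\cap B_J$ is a single orbit of $G_{A,B_J}$. For distinct $i,j\in J$, write $i\preceq j$ if, for every $x\in B_i$, some point of $O$ has $i$-th coordinate $x$ and agrees with $a$ outside $\{i,j\}$. This relation does not depend on the choice of $a$ in $O$.

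We claim that $i\preceq j$ or $j\preceq i$. The discs $B_i$ and $B_j$ are generic over $A':=A\cup a_{J\setminus\{i,j\}}$. Choose an $A'$-definable set $C\subseteq L^2$ containing $(a_i,a_j)$ whose two projections have finite fibres. Let $Y$ be the set of $x$ such that $(x,y)\in C$ for some $y\in B_j$.

\textbf{Case 1:} $B_i\subseteq Y$. Every $G_{A',B_i}$-conjugate of $B_j$ meets the finite fibre of $C$ over $a_i$. So $B_j$ has finite orbit under $G_{A',B_i}$, and $i\preceq j$ by Lemma \ref{lem:generic}.

\textbf{Case 2:} $B_i\not\subseteq Y$. The disc $B_i$ meets both $Y$ and its complement, and so do its $G_{A',B_j}$-conjugates. By $C$-minimality, only finitely many discs of a given size have this property. So $j\preceq i$ by Lemma \ref{lem:generic}.

If $i\preceq j\preceq l$ are distinct, then $i\preceq l$: move the $i$-th coordinate at the expense of the $j$-th, then restore the $j$-th at the expense of the $l$-th. Hence some $j\in J$ satisfies $i\preceq j$ for all $i\ne j$. Moving one coordinate at a time, we see that $O$ projects onto $B_{J\setminus\{j\}}$.

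Let $B'$ be the projection of $B$ that forgets the $j$-th coordinate. Every point of $B'$ extends to a point of $B$ algebraic over it and $A$. Moreover, every $G_{A,B'}$-conjugate of $B_j$ meets the finite set
\[
\{b_j: b\in G_A\,a,\ b_{J\setminus\{j\}}=a_{J\setminus\{j\}}\},
\]
so $B$ has finite orbit under $G_{A,B'}$. A set $I$ that works for $B'$ therefore works for $B$.
\end{proof}

\begin{corollary}\label{cor:ball}\leavevmode
\begin{enumerate}[$i)$]
\item If $Z$ is $A$-definable and $\dim Z\le e(B)$, then $Z\cap B$ is a finite union of $G_{A,B}$-orbits.
\item Let $r'>r$ be smaller than every element of $|\cl(A\cup a)|$ that exceeds $r$. Then $e(D(a,r'))=e(D(a,r))$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $i)$, take $I$ as in Proposition \ref{prop:ball} and fix $t\in B_I$. Every orbit contains a point over $t$. The points of $Z$ over $t$ are algebraic over $A\cup t$, hence finite in number.

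For $ii)$, take $I$ for $D(a,r)$. By the criterion of Lemma \ref{lem:generic}, $D(a,r')_I$ is generic too.
\end{proof}

\subsection{Finite determinacy}

\begin{lemma}\label{lem:saturated}
Let $B,B'$ be definably coloured balls. If $(B,a)\sim_\infty(B',a')$, then some isomorphism $B\to B'$ sends $a$ to $a'$.
\end{lemma}
\begin{proof}
Consider the maps $\varphi$ on small subsets of $B$ that send $a$ to $a'$, preserve $\rv$ of differences, and satisfy $(B,x)\sim_\infty(B',\varphi(x))$. By Remark \ref{rem:glue} $ii)$ and saturation, any point can be added to the domain or to the image of such a map. We conclude by back-and-forth.
\end{proof}

\begin{theorem}\label{thm:settled}
For every definable colouring of a ball $B_0\subseteq L^n$, there is an integer $\ell$ such that all balls contained in $B_0$ are $\ell$-settled.
\end{theorem}
\begin{proof}
Let the coloured ball be $A$-definable. By compactness, it suffices to show that each ball $B\subseteq B_0$ is $\ell$-settled for some $\ell$. We prove this for the balls with $e(B)\ge d$, by descending induction on $d$. The case $d=n+1$ is vacuous.

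By the induction hypothesis and compactness, there are $\ell$ and an $A$-definable set $Z_0$ of dimension $\le d$ such that every ball in $B_0$ disjoint from $Z_0$ is $\ell$-settled. Consider the closed balls $D(a,r)$ such that $D(a,r')$ meets $Z_0$ for all $r'>r$. They satisfy $e\le d$ by Corollary \ref{cor:ball} $ii)$. By compactness, one $A$-definable set $Z$ of dimension $\le d$ meets all of them.

Fix $B$ with $e(B)\ge d$, and write $a\sim_ia'$ for $(B,a)\sim_i(B,a')$. Call a ball \emph{good} if it is contained in $B$ and all balls contained in it are $\ell$-settled. Points are good. For $a\in B$, set
\[
r(a):=\sup\{r:D(a,r)\text{ is good}\},\qquad C(a):=D(a,r(a))\cap B.
\]
The supremum exists by o-minimality. We have the following properties.
\begin{enumerate}[(1)]
\item If $b\in C(a)$, then $r(b)\le r(a)$, with equality when $|b-a|<r(a)$.
\item If $C(a)\ne B$, then $C(a)$ meets $Z$.
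\item If $a\sim_{\ell+3}a'$, then $r(a)=r(a')$. If moreover $r(a)>0$, some isomorphism $D^-(a,r(a))\to D^-(a',r(a))$ sends $a$ to $a'$.
\end{enumerate}
The first two are immediate from the definitions. In (3), the equality of radii follows from Lemma \ref{lem:settled}. For the isomorphism, partition $D^-(a,r(a))\setminus\{a\}$ into the open balls on which $\rv(x-a)$ is constant. Each of them is $\ell$-settled, hence isomorphic to its translate by $a'-a$, by Lemmas \ref{lem:settled} and \ref{lem:saturated}. These isomorphisms glue by Remark \ref{rem:glue}.

Call $C(a)$ a \emph{leaf} if it is minimal among the balls $C(b)$ or, equivalently, if $r$ is constant on it. By (3), we get:
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item If $C(a)$ is a leaf and $a\sim_{\ell+4}a'$, then $C(a')$ is a leaf and some isomorphism $C(a)\to C(a')$ sends $a$ to $a'$.
\end{enumerate}
Indeed, unless $C(a)$ is a point, it is partitioned into balls $D^-(b,r(b))$, and we glue the isomorphisms given by (3).

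By Corollary \ref{cor:ball} $i)$, the set $Z\cap B$ consists of finitely many $G_{A,B}$-orbits. In particular, $r$ takes finitely many values on it. If $C(a)$ is not a leaf, it meets $Z$. If $z\in Z\cap C(a)$ is chosen with $r(z)$ minimal, then $C(z)$ is a leaf by (1) and (2). So every $C(a)$ contains a leaf. Distinct leaves are disjoint, so by (2) they form finitely many $G_{A,B}$-orbits. We deduce that there is $N\ge\ell+4$ with the following property.
\begin{enumerate}[(1)]
\setcounter{enumi}{4}
\item If $C(b)$ is a leaf and $b\sim_Nb'$, then some automorphism of the coloured ball $B$ maps $C(b)$ onto $C(b')$.
\end{enumerate}
To see this, let $M,M'$ be leaves. If they contain $\sim_i$-equivalent points for every $i$, then saturation and Lemma \ref{lem:saturated} give an automorphism mapping $M$ onto $M'$. If not, they contain no $\sim_N$-equivalent points for large $N$. Since $G_{A,B}$ acts by automorphisms of the coloured ball, only finitely many pairs $(M,M')$ need to be considered.

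Now let $a\sim_{N+1}a'$. We show that some automorphism of $B$ sends $a$ to $a'$, which proves that $B$ is $(N+1)$-settled. If $C(a)$ is a leaf, take the automorphism given by (5) and modify it on $C(a)$ using (4).

Otherwise, pick $b$ in a leaf inside $C(a)$. Then $r(b)<r(a)$, so $|b-a|=r(a)$ by (1). Choose $b'\sim_Nb$ with $\rv(b'-a')=\rv(b-a)$, and let $\varphi$ be given by (5). In the sum
\[
\varphi(a)-a'=\big(\varphi(a)-\varphi(b)-(a-b)\big)+\big(\varphi(b)-b'\big)+\big((a-b)-(a'-b')\big),
\]
each term has norm less than $r(a)$. So $\varphi$ maps $D^-(a,r(a))$ onto $D^-(a',r(a))$, and we modify it there using (3).
\end{proof}

\subsection{Risometries over complete fields}

\begin{lemma}\label{lem:nearest}
Let $B$ be an $\ell$-settled definably coloured ball and let $Y\subseteq B$ be a class of $\sim_\ell$. Every $a\in B$ has a nearest point in $Y$.
\end{lemma}
\begin{proof}
Suppose that the distance $r$ from $a$ to $Y$ is not attained. Choose $A$ so that $Y$ and $r$ are $A$-definable. Let $\mathcal F_1$ be the family of closed balls of radius $r$ that meet $Y$. Let $\mathcal F_2$ be the family of those that are disjoint from $Y$ but at distance $r$ from it; it contains $D(a,r)$.

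Every ball strictly containing a member of $\mathcal F_2$ contains a member of $\mathcal F_1$. The same holds with the two families exchanged, because the automorphisms of $B$ act transitively on $Y$ (Lemmas \ref{lem:settled} and \ref{lem:saturated}) and $Y$ has points at distance arbitrarily close to $r$ from $a$.

Choose $D\in\mathcal F_1\cup\mathcal F_2$ with $e(D)$ maximal. By compactness, some $A$-definable set $Z$ of dimension $\le e(D)$ meets every member of both families. Pick $z\in Z\cap D$ and let $D':=D(z,r')$, with $r'$ as in Corollary \ref{cor:ball} $ii)$. Then $D'$ contains a point $z'\in Z$ lying in a ball of the family that does not contain $D$. Take $I$ for $D'$ as in Proposition \ref{prop:ball}. Moving $z'$ by $G_{A,D'}$, we may assume that $z'_I=z_I$. Then $z'$ is algebraic over $A\cup z$, so $|z-z'|\le r'$ forces $|z-z'|\le r$. Thus $D$ lies in both families, a contradiction.
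\end{proof}

\begin{definition}
Let $\chi,\chi'$ be $k$-definable colourings of the unit polydisc. We write $\chi\approx_i\chi'$ if every closed ball $D$ of radius $|\pi|$ in the polydisc contains points $a,a'$ with $((D,\chi),a)\sim_i((D,\chi'),a')$. We write $\chi\approx\chi'$ if this holds for all finite $i$.
\end{definition}

Each condition $\chi\approx_i\chi'$ is a first-order sentence. The relation $\approx$ is transitive: if two balls contain $\sim_{i+1}$-equivalent points, then every point of one is $\sim_i$-equivalent to a point of the other. By Theorem \ref{thm:settled} and Lemma \ref{lem:settled}, for each $\chi$ there is $\ell$ such that
\begin{equation}\label{eq:determinacy}\tag{E1}
\chi\approx_{\ell+2}\chi'\ \Longrightarrow\ \chi\approx\chi'\qquad\text{for all }\chi'.
\end{equation}
For $u\in R_n^s$, we denote by $[u]$ the colouring $x\mapsto(\rv(u_1(x)),\dots,\rv(u_s(x)))$.

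\begin{proposition}\label{prop:complete}
Let $u,u'\in R_n^s$ satisfy $[u]\approx[u']$. Let $K$ be a complete algebraically closed extension of $k$ that is separable or maximally complete. There is a risometry $\varphi$ of $(K^\circ)^n$ with $|\varphi(x)-x|\le|\pi|$ for all $x$ and $[u']\circ\varphi=[u]$.
\end{proposition}
\begin{proof}
By Remark \ref{rem:glue}, it suffices to construct $\varphi$ on each closed ball $D$ of radius $|\pi|$. Take $\ell$ for $[u]$ as in Theorem \ref{thm:settled}. By Lemma \ref{lem:settled} and (F1), the relation $\sim_\ell$ between $(D,[u])$ and $(D,[u'])$ is non-empty over $K$ and equal to $\sim_{\ell+1}$. Consider the non-empty partial maps $\varphi$ that preserve $\rv$ of differences and satisfy $x\sim_\ell\varphi(x)$. By Remark \ref{rem:glue} $ii)$, any point can be added to the domain or to the image of a finite one.

If $K$ is separable, we obtain such a map with dense domain and dense image. It extends by continuity to an isometry of $D$ onto itself. The relation $\rv(x)=\rv(y)$ is closed and $u,u'$ are continuous, so the extension is a colour-preserving risometry.

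Suppose that $K$ is maximally complete, and let $\varphi$ be a maximal partial map. Assume that $b\in D$ is not in its domain. Let $Y$ be the set of points of $(D,[u'])$ that are $\sim_\ell$-equivalent to $b$. For $x$ in the domain, set
\[
U_x:=\{b':\rv(b'-\varphi(x))=\rv(b-x)\}.
\]
Every finite intersection of these balls meets $Y$. They are therefore nested, and have a common point $a$. By Lemma \ref{lem:nearest}, which transfers to $K$, the point $a$ has a nearest point in $Y$. It lies in every $U_x$, so $\varphi$ can be extended to $b$, a contradiction. By symmetry, $\varphi$ is also surjective.
\end{proof}

\section{Perturbation of analytic functions}\label{sec:perturbation}

Let $1\le d\le n$, and view $R_d$ as a subring of $R_n$. Given tuples $c,c'\in R_d^M$, we call $c'$ a \emph{specialization} of $c$ if every polynomial with coefficients in $k[T_1,\dots,T_d]$ that vanishes at $c$ also vanishes at $c'$.

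\begin{theorem}\label{thm:perturbation}
Let $c\in R_d^M$, and let $F$ be a tuple of Nash functions in $n+M$ variables. There are a finite tuple $\tilde c$ in $R_d$ extending $c$ and a non-zero $h_0\in R_d$ with the following property. If $\tilde c'$ is a specialization of $\tilde c$ congruent to $\tilde c$ modulo $h_0$, and $c'$ is the subtuple corresponding to $c$, then
\[
[F(T,c)]\approx[F(T,c')].
\]
\end{theorem}
\begin{proof}
By \eqref{eq:determinacy}, it suffices to obtain $\approx_i$ for one given $i$. Suppose that this fails for every pair $(\tilde c,h_0)$.

\smallbreak
\textbf{Step 1:} \textit{An infinitely good perturbation.}

The pairs $(\tilde c,h_0)$ are directed by inclusion and divisibility. Choose a counterexample $\tilde c'$ for each pair, take an ultraproduct along an ultrafilter containing the final segments, and pass to a $|R_d|^+$-saturated elementary extension. We obtain an extension $\Omega$ of $k$ in which each $g\in R_d$ defines two functions on $(\Omega^\circ)^n$: the usual one, still denoted by $g$, and a perturbed one $g^*$. Both depend only on the first $d$ coordinates. The colourings
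\[
\chi:=[F(T,c)]\quad\text{and}\quad\chi^*:=[F(T,c^*)]
\]
do not satisfy $\approx_i$. For $a,v\in(\Omega^\circ)^n$, the following hold.
\begin{enumerate}[(A)]
\item The map $g\mapsto g^*(a)$ is a $k^\circ$-algebra homomorphism $R_d\to\Omega^\circ$ sending $T_j$ to $a_j$. Moreover, $|g^*(a+v)-g^*(a)|\le|v|$.
\item For every non-zero $h\in R_d$, the difference $\delta:=g^*-g$ satisfies
\[
|\delta(a)|\le|h(a)|,\qquad|\delta(a+v)-\delta(a)|\le|v|\max(|h(a)|,|v|).
\]
\end{enumerate}
Property (B) holds because, at all sufficiently large stages, the difference lies in $h^2R_d$.

Set
\[
\fp_a:=\bigcap_{h\in R_d\setminus\{0\}}h(a)\,\Omega^\circ.
\]
This is a prime ideal, so it is admissible. By (B), $g^*(a)\equiv g(a)\bmod\fp_a$. If $\fp_a\ne0$, then no $h(a)$ with $h\ne0$ vanishes, and none lies in $\fp_a$, as one sees by considering $\pi h$. It follows that $b\equiv a\bmod\fp_a$ implies $\fp_b=\fp_a$.

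Write $a\bowtie a'$ if there is a $\fp_a$-close embedding $\theta$ of a small subfield of $\Omega$ such that
\[
\theta(a)=a'\qquad\text{and}\qquad\theta(g(a))=g^*(a')\quad\text{for all }g\in R_d.
\]
In that case, $a'\equiv a\bmod\fp_a$ and $\fp_{a'}=\fp_a$. Moreover, $\chi(a)=\chi^*(a')$. Indeed, by Lemma \ref{lem:extension} we may assume that $\theta$ is defined on the integral solution of the Hensel system of $F$ at $(a,c(a))$. It sends this solution to the one at $(a',c^*(a'))$, and it preserves leading terms.

We will prove the following two assertions.
\begin{enumerate}[(I)]
\item For every $b$ there is $b'$, and for every $b'$ there is $b$, such that $b\bowtie b'$.
\item If $a\bowtie a'$, then in (I) one can also require $\rv(b'-a')=\rv(b-a)$.
\end{enumerate}
By (II) and induction, $\bowtie$ implies $\sim_j$ for every $j$, for the whole polydisc coloured by $\chi$ and $\chi^*$. Since $b\bowtie b'$ implies $|b-b'|\le|\pi|$, assertion (I) then gives $\chi\approx_i\chi^*$, which is the desired contradiction.

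\smallbreak
\textbf{Step 2:} \textit{Proof of \textup{(I)}.}

If $\fp_b=0$, then $g^*(b)=g(b)$ for all $g$, and $b\bowtie b$. Otherwise, $g^*(b)\in g(b)(1+\fp_b)$ for all $g$. So $g(b)\mapsto g^*(b)$ defines a $\fp_b$-close embedding $\theta$ of the field generated by the $g(b)$. Extend it to the coordinates of $b$ by Lemma \ref{lem:extension}, and set $b':=\theta(b)$. The first $d$ coordinates of $b'$ are those of $b$. Hence $g^*(b')=g^*(b)$ and $b\bowtie b'$. For the converse, use the embedding $g^*(b')\mapsto g(b')$.

\smallbreak
\textbf{Step 3:} \textit{Proof of \textup{(II)} for distant points.}

Let $\theta$ witness $a\bowtie a'$, and set $\fp:=\fp_a$. Suppose that $b\not\equiv a\bmod\fp$. Then also $b\not\equiv a\bmod\fp_b$. For any $b'$ with $b\bowtie b'$, both $|a-a'|$ and $|b-b'|$ are therefore less than $|b-a|$. Hence $\rv(b'-a')=\rv(b-a)$. The same argument applies if $b'$ is given and $b'\not\equiv a'\bmod\fp$.

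\smallbreak
\textbf{Step 4:} \textit{Proof of \textup{(II)} for nearby points.}

Suppose that $b\equiv a\bmod\fp$. We may assume that $b\ne a$. Choose $\rho\in\fp$ with $|\rho|=|b-a|$. Extend $\theta$ to $b$ and to all the $g(b)$, and set $b'':=\theta(b)$. Then $\rv(b''-a')=\rv(b-a)$. However, $\theta(g(b))$ need not equal $g^*(b'')$, so we must correct $b''$. Set
\[
\fa:=\begin{cases}\rho\fp&\text{if }\operatorname{char}k=0,\\[2pt] \bigcap_{q\ge1}\rho^q\Omega^\circ&\text{if }\operatorname{char}k=p>0.\end{cases}
\]
This ideal is admissible. In the first case, $\fp$ contains no non-zero element of $k^\circ$, so $\Omega^\circ/\fp$ has characteristic $0$. In the second, $\fa$ is prime. In both cases, $\fa\subseteq\rho\fp$, and $\fa$ is stable under division by elements of $\Omega^\circ\setminus\fp$. We claim that
\begin{equation}\label{eq:congruence}\tag{E2}
\theta(g(b))\equiv g^*(b'')\mod\fa\qquad\text{for all }g\in R_d.
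\end{equation}

In characteristic $0$, let $g^\bullet$ stand for either $g$ or $g^*$. Let $y$ satisfy $\fp_y=\fp$, and let $|v|\le|\rho|$. Taylor's formula and (B) give
\[
g^\bullet(y+v)\equiv g^\bullet(y)+\sum_{j\le d}(\partial_jg)^\bullet(y)\,v_j\mod\rho\fp.
\]
Apply $\theta$ to this congruence for $g$ with $(y,v)=(a,b-a)$, and compare with the congruence for $g^*$ with $(y,v)=(a',b''-a')$. This proves \eqref{eq:congruence}.

In characteristic $p$, every $g\in R_d$ satisfies
\[
\theta(g(b))\equiv\theta(g(a))=g^*(a')\equiv g^*(b'')\mod\rho.
\]
Let $q$ be a power of $p$. Since $k$ is perfect, we can write $g=\sum_JT^Jg_J^q$, with $J\in\{0,\dots,q-1\}^d$ and $g_J\in R_d$. Both sides of \eqref{eq:congruence} are ring homomorphisms in $g$, and they agree on the $T_j$. Applying the congruence modulo $\rho$ to the $g_J$, we find that they agree on $g$ modulo $\rho^q$. This proves \eqref{eq:congruence}.

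For $g\ne0$, we have $\theta(g(b))\notin\fp$. So by \eqref{eq:congruence}, the assignment $\theta(g(b))\mapsto g^*(b'')$ defines an $\fa$-close embedding $\theta_1$. Extend it to the coordinates of $b''$ by Lemma \ref{lem:extension}, and set $b':=\theta_1(b'')$. The first $d$ coordinates do not move, so $\theta_1\circ\theta$ witnesses $b\bowtie b'$. Since $|b'-b''|<|\rho|$, we have $\rv(b'-a')=\rv(b-a)$.

All the properties used in this step are shared by the two families $(g)$ and $(g^*)$. Exchanging them, and replacing $\theta$ by its inverse, settles the case where $b'$ is given.
\end{proof}

\section{Algebraization}\label{sec:algebraization}

An element of $R_n$ has \emph{level $\le d$} if it is of the form $F(T,c)$, with $F$ a Nash function and $c$ a finite tuple in $R_d$. The elements of level $0$ are the Nash functions. The next statement is the inductive step in the proof of Artin's approximation theorem \cite{Artin,Bosch}, in the form we need.

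\begin{proposition}\label{prop:artin}
Let $d\ge1$, $c\in R_d^M$ and $0\ne h\in\pi R_d$. After a change of coordinates in $\mathrm{GL}_d(k^\circ)$, the tuple $c$ has a specialization $c'$ of level $\le d-1$ that is congruent to $c$ modulo $h$.
\end{proposition}
\begin{proof}
Set $\mathcal P:=R_{d-1}[T_d]$, and let $\mathcal N\supseteq\mathcal P$ be the ring of elements of $R_d$ of level $\le d-1$. Call $g\in R_d$ \emph{distinguished} if it is a non-zero scalar multiple of an element whose reduction is monic in $T_d$. By Weierstrass preparation \cite[\S5.2]{BGR}, we then have $g=\lambda\omega\upsilon$ with $\lambda\in k^\circ$, $\omega\in\mathcal P$ monic, and $\upsilon\in1+k^{\circ\circ}R_d$. We use two consequences.
\begin{enumerate}[(1)]
\item We have $R_d=\mathcal P+gR_d$. To see this, divide by $\omega$ and approximate the quotient by a polynomial modulo $\lambda$.
\item If $g,\alpha\in\mathcal P$ and $\alpha/g\in R_d$, then $\alpha/g\in\mathcal N$. Indeed, $\upsilon$ and $\alpha/(\lambda\omega)$ lie in $\mathcal P$ by uniqueness of Weierstrass division, and $\upsilon^{-1}$ solves the Hensel equation $W=1+(1-\upsilon)W$.
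\end{enumerate}

The field $\Frac R_d$ is a separable extension of $k(T)$, since in characteristic $p$ the variables $T_j$ form a $p$-basis of both fields. So $k(T,c)=k(T,u,w)$, where $u$ is a tuple in $R_d$ algebraically independent over $k(T)$, and $w\in R_d$ is separable algebraic over $k(T,u)$. Let $P\in k^\circ[T,U,W]$ be irreducible over $k$ with $P(T,u,w)=0$. Write $c_i=A_i(T,u,w)/\Delta(T,u)$ with polynomials $A_i,\Delta$ over $k^\circ$. The elements
\[
\nu:=\partial_WP(T,u,w),\qquad\delta:=\Delta(T,u)
\]
are non-zero. The residue field is infinite, so after a linear change of coordinates $\nu$, $\delta$ and $h$ are distinguished.

By (1), choose $u',w_0$ in $\mathcal P$ congruent to $u,w$ modulo $\nu^2\delta h$. Then $\nu':=\partial_WP(T,u',w_0)$ and $\delta':=\Delta(T,u')$ lie in $\mathcal P$ and are unit multiples of $\nu$ and $\delta$. We look for a root $w'=w_0+\pi\nu'\delta'\eta$ of $P(T,u',W)$. After division by $\pi\nu'^2\delta'$, the equation becomes
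\[
\eta=-\beta-\pi\delta'\eta^2Q(\eta),\qquad\text{where }\beta:=\frac{P(T,u',w_0)}{\pi\nu'^2\delta'}\text{ and }Q\in\mathcal P[\eta].
\]
We have $\beta\in(h/\pi)R_d$, so $\beta\in\mathcal N$ by (2). This is a Hensel equation, and its solution $\eta$ lies in $\mathcal N$. It is a unit multiple of $\beta$, so $w'\equiv w\bmod\delta h$.

Consequently, $A_i(T,u',w')\equiv c_i\delta$ and $\delta'\equiv\delta$ modulo $\delta h$. Hence $c_i':=A_i(T,u',w')/\delta'$ lies in $R_d$ and is congruent to $c_i$ modulo $h$. It is the sum of $A_i(T,u',w_0)/\delta'$ and an element of $\mathcal P[\eta]$, so it lies in $\mathcal N$ by (2). Finally, $c'$ is the image of $c$ under the $k[T]$-algebra homomorphism
\[
k[T,u,w][\delta^{-1}]=\big(k[T,U,W]/(P)\big)[\Delta^{-1}]\longrightarrow\Frac R_d,\qquad(u,w)\longmapsto(u',w'),
\]
so it is a specialization of $c$.
\end{proof}

We can now prove the main theorem. The statement in the introduction is the case $K=k$ and $G_j=W_j$, after scaling the $f_i$.

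\begin{theorem}\label{thm:main}
Let $f\in k^\circ\{T_1,\dots,T_n\}^m$, let $G_1,\dots,G_s\in k[T_1,\dots,T_n,W_1,\dots,W_m]$, and let $\eps>0$. There is an $m$-tuple $g$ of Nash functions with $\|f_i-g_i\|\le\eps$ for all $i$ and with the following property.

For every complete algebraically closed extension $K$ of $k$ that is separable or maximally complete, there is a risometry $\varphi$ of $(K^\circ)^n$ such that, for all $x\in(K^\circ)^n$ and all $j$,
\[
|\varphi(x)-x|\le\eps\qquad\text{and}\qquad\rv G_j\big(\varphi(x),g(\varphi(x))\big)=\rv G_j\big(x,f(x)\big).
\]
\end{theorem}
\begin{proof}
We may assume that $|\pi|\le\eps$ and that $G=(G_1,\dots,G_s)$ has coefficients in $k^\circ$. Changes of coordinates in $\mathrm{GL}_n(k^\circ)$ preserve norms, risometries and Nash functions, so we may perform them freely, rewriting $f$ and $G$ accordingly. By descending induction on $d$, we construct tuples $f^{(d)}$ of level $\le d$ such that
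\[
f^{(d)}\equiv f\bmod\pi\qquad\text{and}\qquad[G(T,f^{(d)})]\approx[G(T,f)].
\]
Start with $f^{(n)}:=f$. Suppose that $f^{(d)}=F(T,c)$, with $c$ a tuple in $R_d$ and $d\ge1$. Apply Theorem \ref{thm:perturbation} to $c$ and the Nash functions $G(T,F(T,\cdot))$, and let $\tilde c$ and $h_0$ be the resulting data. Apply Proposition \ref{prop:artin} to $\tilde c$ and $\pi h_0$, and let $c'$ be the part of the resulting specialization that corresponds to $c$. Then $f^{(d-1)}:=F(T,c')$ has the required properties.

Set $g:=f^{(0)}$. Proposition \ref{prop:complete} provides $\varphi$.
\end{proof}

\begin{remark}
If the $G_j$ include generators of the ideal of polynomial relations satisfied by $f$ over $k[T]$, then $g$ satisfies the same relations. So Theorem \ref{thm:main} is an equisingular form of Artin approximation: an analytic solution of a polynomial system can be approximated by algebraic solutions that have the same leading terms up to a risometry.
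\end{remark}

\section{Comparison of affinoid spaces with algebraic varieties}\label{sec:comparison}

In this section, $K$ is as in Theorem \ref{thm:main}, and $\mathbb D^n$ is the closed unit polydisc over $k$. A subset of the polydisc is \emph{globally semianalytic} if it is defined by a finite boolean combination of inequalities $|u|\le|v|$ with $u,v\in k\{T\}$. It is \emph{semialgebraic} if it is definable over $k$ in the language of valued fields.

\begin{corollary}\label{cor:affinoid}
Let $X$ be a strictly $k$-affinoid space with a closed immersion into $\mathbb D^n$, and let $S_1,\dots,S_r$ be globally semianalytic subsets of $\mathbb D^n$. There are semialgebraic sets $S'_1,\dots,S'_r$ and a closed subspace $X'\subseteq\mathbb D^n$ such that
\begin{enumerate}[$i)$]
\item $X'\simeq V^\an\cap\mathbb D^{n+N}$ for some $N$ and some closed subscheme $V\subseteq\mathbb A^{n+N}_k$;
\item some risometry of $(K^\circ)^n$ maps $X(K)$ onto $X'(K)$ and each $S_i(K)$ onto $S_i'(K)$.
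\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to generators of the ideal of $X$ and to the functions defining the $S_i$, all multiplied by one small constant. Define $X'$ and the $S_i'$ by the same formulas in the resulting Nash functions. Projection identifies the zero locus in $\mathbb D^{n+N}$ of a Hensel system for these functions with $\mathbb D^n$. Under this identification, the Nash functions become coordinates. This gives $i)$.
\end{proof}

For $a\in(K^\circ)^n$ and $r\in|K^\circ|$, let $\eta_{a,r}$ be the point of the Berkovich polydisc given by the supremum norm on $D(a,r)$. These points form a tree. For $n=1$, it is the part of the definable Berkovich line $\mathbb B$ of \cite{CP} that lies in the unit disc. A risometry $\varphi$ induces the automorphism $\eta_{a,r}\mapsto\eta_{\varphi(a),r}$ of this tree.

\begin{corollary}\label{cor:reduction}
Apply Theorem \ref{thm:main} with $G_j=W_j$, and suppose that $f_i\ne0$. For all $a\in(K^\circ)^n$ and all non-zero $\lambda\in K^\circ$,
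\[
\|f_i(a+\lambda T)-g_i(\varphi(a)+\lambda T)\|<\|f_i(a+\lambda T)\|.
\]
In particular, $|f_i(\eta_{a,r})|=|g_i(\eta_{\varphi(a),r})|$ for all $r$, and the multiplicity of $f_i$ at $a$ equals that of $g_i$ at $\varphi(a)$.
\end{corollary}
\begin{proof}
The map $x\mapsto(\varphi(a+\lambda x)-\varphi(a))/\lambda$ is a bijection of $(K^\circ)^n$ that preserves each residue class. It matches the leading terms of the values of the two series. They therefore have the same norm and, after a common normalization, the same reduction. The multiplicity at $a$ is the slope of $\log|f_i(\eta_{a,r})|$ as a function of $\log r$ for small $r$.
\end{proof}

We end with two remarks.

\begin{remark}
For $n=1$, Weierstrass preparation allows one to take $\varphi$ to be the identity in the statement of the introduction. This is the elementary case of the fact, proved in \cite{CP}, that the analytic language defines no new subsets of $\mathbb B$. For $n\ge2$, the graph of a transcendental function shows that a change of variables is necessary, and Whitney's example shows that it cannot be analytic in general.
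\end{remark}

\begin{remark}
The theorem also applies to formal singularities, after an extension of scalars. Let $\kappa$ be any field and let $k$ be a maximally complete algebraically closed extension of $\kappa(\!(t)\!)$. For $f\in\kappa[\![T]\!]$, the series $f(tT)$ lies in $k^\circ\{T\}$. So, on a polydisc around the origin, $f$ has the same leading terms as an algebraic function over $k$, up to a risometry. This gives a form of Mostowski's theorem in positive characteristic.
\end{remark}

\end{document}
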